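\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Integral Hodge Conjecture for $B(SL_n/\mu_\ell)$ in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\bG{\mathbb G}
\newcommand\fS{\mathfrak S}
\newcommand\ft{\mathfrak t}
\newcommand\tS{\widetilde S}
\newcommand\tG{\widetilde G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
Let $\ell$ be a prime and let $G=SL_n/\mu_\ell$ with $\ell^2\mid n$. In every codimension $k\ge2$ prime to $\ell$, we show that the cokernel of the cycle class map of $BG$, modulo torsion, has exponent exactly the $\ell$-part of $\gcd(n,\ell(k-1))$. In particular, the integral Hodge conjecture fails by the largest factor that the torsion index allows. For odd $\ell$ we determine the image completely in all codimensions up to $\ell^2-\ell$. The case $k=2$, $n=\ell^2$ is Antieau's conjecture, proved by Tripathy and by Kameko.
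\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classifying spaces have supplied counterexamples to the integral Hodge conjecture since Atiyah and Hirzebruch~\cite{AH}. Their classes were torsion, and Pirutka and Yagita~\cite{PY} found non-torsion ones on exceptional groups. Antieau~\cite{Antieau} then found examples on $SL_8/\mu_2$ and $SL_9/\mu_3$. He conjectured that for $G=SL_{\ell^2}/\mu_\ell$, with $\ell$ any odd prime, the algebraic classes in $H^4(BG;\bZ)=\bZ c_2$ are the multiples of $\ell c_2$. Tripathy~\cite{Tripathy} and Kameko~\cite{Kameko} proved this independently. A related computation for $SL_n/\mu_m$, in the language of cohomological invariants, is due to Bermudez and Ruozzi~\cite{BR}. Tripathy went on to find the image of $CH^3$ for $SL_n/\mu_\ell$ with $\ell$ odd. In higher codimension, Field's theorem on $SO_{2r}$~\cite{Field} covers one member of this family, $SL_4/\mu_2=SO_6$, and there are non-algebraicity results for spin groups by Karpenko~\cite{Karpenko} and Baek~\cite{Baek}.

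We study $G=SL_n/\mu_\ell$ over $\bC$ in arbitrary codimension. Put
\[
Z^k=\coker\big(CH^k(BG)\to H^{2k}(BG;\bZ)/\mathrm{tors}\big).
\]
This is a finite $\ell$-group, so we use coefficients in $R=\bZ_{(\ell)}$. We write classes modulo torsion as symmetric polynomials in the Chern roots $x_1,\dots,x_n$, with $\sum x_i=0$. For $k\geq 2$, set
\[
z_k=\frac{\ell^{k-2}}{k(k-1)}\sum_{i=1}^n x_i^k,\qquad d_k=\text{the $\ell$-part of }\gcd\big(n,\ell(k-1)\big).
\]
Thus $z_2=-c_2$ and $d_2=\ell$.

\begin{thm}\label{exponent}
Let $\ell$ be any prime and let $\ell^2\mid n$. For every $k\ge2$ prime to $\ell$, the group $Z^k$ has exponent exactly $d_k$, and $z_k$ is a class on $BG$ whose order in $Z^k$ is $d_k$. The least positive integer that annihilates $Z^k$ for all $k$ is the $\ell$-part of $n$.
\end{thm}

The $\ell$-part of $n$ is the torsion index of $G$, so Totaro's general upper bound~\cite[Theorem 1.3]{TotaroSpin} is attained. The classes $z_k$ have the same orders on smooth projective approximations to $B(G\times\bG_m)$.

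In a range quadratic in $\ell$ we find the whole image. For $f$ of degree $k$, put
\[
\rho(f)=\frac{\ell^2k}{n}\,f\Big(\frac{1-n}{\ell},\frac1\ell,\dots,\frac1\ell\Big).
\]

\begin{thm}\label{low}
Let $\ell$ be odd, $\ell^2\mid n$ and $2\le k\le\ell^2-\ell$. Then $H^{2k}(BG;R)/\mathrm{tors}$ consists of all Weyl invariants in $H^{2k}(BT;R)$, where $T$ is a maximal torus. Such a class $f$ is algebraic if and only if $\rho(f)\in d_kR$. The group $Z^k$ is cyclic of order $d_k$, generated by $z_k$, except that $Z^k=0$ when $\ell\mid k$ and $\ell^3\nmid n$.
\end{thm}

The next theorem treats the remaining codimensions. It also shows that the range in which $Z^k$ is cyclic is correct up to a factor of about two.

\begin{thm}\label{high}
Let $\ell$ be odd, $\ell^2\mid n$ and $k\ge2$.
\begin{enumerate}
\item[(a)] If $\ell\mid k$, then $\gcd(n/\ell,\ell k)$ annihilates $Z^k$.
\item[(b)] The group $Z^k$ needs at least $\lfloor (k-2)/(2\ell^2)\rfloor$ generators, and at least one more if $\ell\nmid k$.
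\end{enumerate}
\end{thm}

For Antieau's group $SL_{\ell^2}/\mu_\ell$, with $\ell$ odd, we obtain
\[
Z^k\simeq\begin{cases}\bZ/\ell^2&\text{if }k\equiv1\pmod\ell,\\ 0&\text{if }k\equiv0\pmod\ell,\\ \bZ/\ell&\text{otherwise,}\end{cases}\qquad 2\le k\le\ell^2-\ell.
\]
For instance, $c_2$ has order $\ell$, but its power $c_2^{(\ell+1)/2}$ has order $\ell^2$. For this group the theorems give the exponent of $Z^k$ for every $k$ except the $\ell+1$ multiples of $\ell$ from $\ell^2$ to $2\ell^2$, where it is $1$ or $\ell$. For general $n$ we have only bounds when $\ell\mid k$ and $k\ge\ell^2$, and we do not determine the full group $Z^k$ beyond the range of Theorem~\ref{low}.

Section~\ref{construction} constructs the classes $z_k$, and Section~\ref{circle} bounds their orders from below. The use of $K$-theory there follows Antieau, and restriction to a circle was used by Kameko, though ours is a different circle. Section~\ref{upper} gives the upper bounds, and Sections~\ref{lowsec} and~\ref{highsec} prove Theorems~\ref{low} and~\ref{high}(b). Our supply of algebraic classes comes from Vistoli's theorem on $PGL_\ell$~\cite{Vistoli}, by an argument given in the appendix.

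\section{Background and Notation}

Chow rings of classifying spaces are those of Totaro~\cite{Totaro}. The Chern classes of the $\ell$-th Adams operation of the standard representation are $\ell^ic_i$, which is why $Z^k$ is an $\ell$-group. Write $n=\ell s$ and $W=\fS_n$.

We compare $G$ with $\tG=GL_n/\mu_\ell$. The cocharacter lattice of the diagonal torus of $\tG$ is $\bZ^n+\bZ\xi$, where $\xi=(1,\dots,1)/\ell$; the standard basis of $\bZ^n$ is $e_1,\dots,e_n$. Put $\tau=\ell x_1$ and $y_i=x_i-x_1$, and set
\[
A=R[y_2,\dots,y_n],\qquad \tS=A[\tau],\qquad S=\tS/(c_1),\qquad c_1=\sum x_i=s\tau+\sum y_i.
\]
These are the cohomology rings of the classifying spaces of the maximal tori of $PGL_n$, $\tG$ and $G$. Subscripts denote polynomial degree, and $A(r)$ is the analogue of $A$ in $r$ variables. Restriction embeds $H^{2k}(BG;R)/\mathrm{tors}$ in $S_k^W$. The derivations $\partial_i=\partial/\partial x_i$ preserve $A$ and $\tS$. Their sum $\nabla$ kills $A$ and sends $\tau$ to $\ell$, so $\nabla\tS\subset\ell\tS$.

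An element of $S^W$ or $\tS^W$ is \emph{algebraic} if it comes from $CH^*(BG)\otimes R$ or $CH^*(B\tG)\otimes R$, respectively. The map $BG\to B\tG$ is a $\bG_m$-torsor, so it induces a surjection on Chow rings. Hence the algebraic elements of $S^W$ are exactly the images of those of $\tS^W$. This is the envelope constraint of~\cite{Karpenko}.

For $J\subset\{1,\dots,n\}$, write $x_J=\sum_{j\in J}x_j$. Let $I=\{1,\dots,\ell\}$, with stabilizer $W_I=\fS_\ell\times\fS_{n-\ell}$. Then $\tS=A[x_I]$. Let $\Tr$ be the sum over $W/W_I$, and put $\ft=\Tr(\tS^{W_I})$. The following is proved in the appendix.

\begin{prop}\label{levi}
Let $n$ be any positive multiple of $\ell$.
\begin{enumerate}
\item[(a)] Every element of $\ft$ is algebraic.
\item[(b)] For odd $\ell$, the group $H^1(W_I,A_j)$ is killed by $\ell$, and it vanishes unless $j\equiv1\pmod\ell$.
\item[(c)] For odd $\ell$ and $2\le j\le\ell^2-\ell$, we have $H^1(W_I,A_j)=0$. In the same range, $H^1(W_I,A_j/\ell)$ vanishes for $j\ne\ell$ and has dimension at most one for $j=\ell$.
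\end{enumerate}
\end{prop}

Part (a) explains the hypothesis on $n$ in our theorems. If $\ell\nmid s$, then $[W:W_I]$ is a unit, and each $f\in S^W$ lifts to $f(x-c_1\xi/s)\in\tS^W=\ft$. So there is no cokernel. For example, when $n=6$ and $\ell=2$, the polynomial $27c_3-18c_1c_2+5c_1^3$ lies in $A$. Therefore $CH^3(B(SL_6/\mu_2))$ maps onto $\bZ c_3$, which decides the alternative left open in~\cite[\S5]{Tripathy}. From now until the appendix we assume $\ell^2\mid n$.

\section{Divided Chern Characters}\label{construction}

Let $\tilde z_k$ be the polynomial defining $z_k$, before we impose $c_1=0$. Substituting $x_i=y_i+\tau/\ell$ and $\sum y_i=c_1-s\tau$ gives
\begin{equation}\label{expand}
\tilde z_k=\frac{c_1\tau^{k-1}}{\ell(k-1)}-\frac{n}{\ell^2k}\tau^k+\sum_{j=2}^k\binom{k-2}{j-2}\frac{\ell^{j-2}}{j(j-1)}\,\tau^{k-j}\sum_iy_i^j.
\end{equation}
The number $\ell^{j-2}/(j(j-1))$ lies in $R$ unless $\ell=j=2$. In that case $\sum y_i^2\equiv s^2\tau^2\equiv0$ in $S/2$. So $z_k\in S^W$ whenever $n\in\ell^2kR$. We must show that this invariant comes from $BG$.

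\begin{prop}\label{hodge}
If $k\ge2$ and $n\in\ell^2kR$, then $z_k$ is in the image of $H^{2k}(BG;R)$.
\end{prop}

\begin{proof}
We construct a class representing a unit times $\ell z_k$, and then show that it is divisible by $\ell$.

\emph{Universal cochains.} Let $K=K(\bZ/\ell,2)$, and write $\iota$ for its fundamental class and for a cocycle representing it. We use Browder's formula for the mod $\ell$ Bockstein spectral sequence (\cite[Theorem 5.4]{Browder}, \cite[Proposition 6.8]{May}). For $x$ of even degree on the $r$-th page, $\beta_{r+1}(x^\ell)=x^{\ell-1}\beta_rx$, except that $\beta_2(x^2)=x\beta x+Sq^{|x|}\beta x$ when $\ell=2$ and $r=1$.

Fix $j\ge2$, and let $q$ be the $\ell$-part of $\ell j$. By Browder's formula and the Leibniz rule, the Bockstein of order $q$ is defined on $\iota^j$, and it is represented by $\iota^{j-2}\gamma$ for a mod $\ell$ cocycle $\gamma$ of degree $5$. Thus there are $R$-cochains $P$ and $h$ on $K$ with
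\[
\delta P=qh,\qquad [P]=\iota^j,\quad [h]=\iota^{j-2}[\gamma]\quad\text{in }H^*(K;\bF_\ell).
\]
(The indeterminacy from lower Bocksteins is removed by changing $P$ by $\ell$ times a cochain.)

Let $B\to K$ be a fibration with $B\simeq K(\bZ,2)$ that represents reduction mod $\ell$. Choose a generating cocycle $t$ on $B$ that reduces to the cocycle $\iota$. Since $B$ has no odd cohomology, on $B$ we can write $h=\delta Y$ over $R$ and $\gamma=\delta Y'$ over $\bF_\ell$. The cocycle $P-qY$ represents a unit multiple of $t^j$. Write $h\equiv\iota^{j-2}\gamma+\delta\alpha$ mod $\ell$ on $K$. Then $Y-\iota^{j-2}Y'-\alpha$ is a mod $\ell$ cocycle on $B$, so it is cohomologous to a multiple of $\iota^j$. Hence
\begin{equation}\label{Y}
Y\equiv\iota^{j-2}Y'+(\text{a cochain from }K)+(\text{a coboundary})\pmod\ell.
\end{equation}

\emph{The normalizer.} As in~\cite{CG}, we work first on the normalizer $N$ of $T$. Let $N_1\subset N$ be the stabilizer of the index $1$, so that $\pi\colon BN_1\to BN$ is an $n$-sheeted covering. Let $BG\to K$ classify the central extension $SL_n\to G$. The $\ell$-th power of the first matrix entry is a character of $N_1$ extending $\tau$, and over $N_1$ the extension is the pullback of the Kummer sequence along this character. So $BN_1\to BN\to K$ lifts to a map $BN_1\to B$ sending $[t]$ to $\tau$. Pull all the cochains back along these maps.

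The transfer $\pi_!$ on singular cochains is linear over $C^*(BN)$ on both sides, and $\pi_!1=n$. It follows that $\pi_!Y$ and $\pi_!Y'$ are cocycles mod $\ell$, and \eqref{Y} gives $[\pi_!Y]=\iota^{j-2}[\pi_!Y']$. We define a cochain $\zeta$ of degree $2k$ in two cases.

If $\ell\nmid k-1$, take $j=k$ and put $\zeta=(n/q)P-\pi_!Y$. Then $q\zeta=\pi_!(P-qY)$. Since $\ell\mid n/q$ by hypothesis, the class of $\zeta$ mod $\ell$ is $-\iota^{k-2}[\pi_!Y']$.

If $\ell\mid k-1$, take $j=k-1$. The class of $\pi_!t$ reduces to $n\iota=0$, so it is divisible by $\ell$. It lies in $H^2(BN;R)=\Hom(N,\bC^\times)\otimes R=R/2$, and therefore vanishes. Write $\pi_!t=\delta\eta$. Then $\eta$ is a cocycle mod $\ell$. Put $\zeta=\eta h-\pi_!(tY)$, so that
\[
q\zeta=\pi_!\big(t(P-qY)\big)-\delta(\eta P).
\]
The class of $\zeta$ mod $\ell$ is $[\eta][h]-\iota^{k-2}[\pi_!Y']$.

In both cases $\zeta$ is a cocycle. Its rational class is a unit times $q^{-1}\sum(\ell x_i)^k$, that is, a unit times $\ell z_k$.

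\emph{Passage to $BG$.} The fibre of $BN\to BG$ has Euler characteristic one. The Becker--Gottlieb transfer~\cite{BG} is therefore an $H^*(BG)$-linear left inverse to restriction. It commutes with change of coefficients and is rationally inverse to restriction. Let $\zeta'\in H^{2k}(BG;R)$ be the transfer of $[\zeta]$. Since $H^1(BG;\bF_\ell)=0$, the term $[\eta][h]$ transfers to zero. So $\zeta'\equiv\iota^{k-2}w$ mod $\ell$ for some $w\in H^4(BG;\bF_\ell)$.

Now $\zeta'$ restricts to zero in the domain $S/\ell$, because $z_k\in S$, while $\iota$ restricts to $\tau\ne0$. Thus $w$ vanishes on $BT$. It then vanishes on $BSL_n$, whose mod $\ell$ cohomology is detected on the maximal torus. By the Serre spectral sequence of $BSL_n\to BG\to K$, the class $w$ comes from $H^4(K;\bF_\ell)=\bF_\ell\iota^2$. As $\tau^2\neq0$, we get $w=0$. So $\zeta'$ is divisible by $\ell$.
\end{proof}

\section{Restriction to a Circle}\label{circle}

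The number $\rho(f)$ measures the restriction of $f$ along the cocharacter $\omega=\xi-se_1$ of $T$.

\begin{lem}\label{congruence}
Let $\chi\in\Rep(G)\otimes R$ have Chern character $f+(\text{higher terms})$, with $f$ of degree $k\ge2$. Then $\rho(f)\in d_kR$.
\end{lem}

\begin{proof}
Extend $\chi$ to $\tG$, and expand its character as
\[
\chi\big(\xi(z)e_1(u)\big)=\sum_{i\ge0}a_i(z)(u-1)^i,\qquad a_i\in R[[z-1]].
\]
The element $\xi(z)$ is central, so the derivatives of $\chi$ there along $e_1,\dots,e_n$ are all equal. Since $\xi=\frac1\ell\sum e_i$, this gives $za_0'=sa_1$.

Put $w=z^{-s}-1$, so that $w'=-s(1+w)/z$. The restriction of $\chi$ along $\omega$ is
\[
\psi=\sum_{i\geq 0} a_iw^i=f(\omega)(z-1)^k+\cdots.
\]
Differentiating, and using $a_0'+a_1w'=-sa_1w/z$, we find
\[
\frac{\psi'}{w}=-\frac{sa_1}{z}+\sum_{i\ge1}a_i'w^{i-1}+w'\sum_{i\ge2}ia_iw^{i-2}\equiv\Big(\sum_{i\ge1}a_iw^{i-1}\Big)'\pmod s.
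\]
The coefficient of $(z-1)^{k-2}$ on the left is $-kf(\omega)/s=-\rho(f)/\ell$. On the right it is a multiple of $k-1$. Hence $\rho(f)\in\ell(k-1)R+nR=d_kR$.
\end{proof}

We deduce that
\begin{equation}\label{obstruction}
f\text{ algebraic of degree }k\ge2\quad\Longrightarrow\quad\rho(f)\in d_kR,
\end{equation}
and that the same holds on projective approximations. The Atiyah--Segal theorem, in its form as an isomorphism of pro-rings~\cite[Theorem 2.1]{AS}, gives an integer $D$ with the following property. Every $K$-theory class on the $D$-skeleton of $BG$ agrees on the $(2k+1)$-skeleton with a virtual representation. By Ekedahl~\cite{Ekedahl}, there is an algebraic $(G\times\bG_m)$-torsor over a smooth projective variety $X$ whose classifying map is an isomorphism on integral cohomology in any prescribed range of degrees. If the range is large enough, the inclusion of the $D$-skeleton of $BG$ in $B(G\times\bG_m)$ lifts to $X$ as a stable map.

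Suppose that $f$ is, modulo torsion, the class of a cycle on $X$. This holds if $f$ is algebraic on $BG$. The structure sheaves of the components of the cycle give a $K$-theory class with Chern character $f+\cdots$. Pulling it back to the skeleton produces a $\chi$ as in Lemma~\ref{congruence}, which proves \eqref{obstruction}.

Because $\ell^2\mid n$, the number
\[
\rho(z_k)=(1-n)\,\frac{(1-n)^{k-1}-1}{n(k-1)}
\]
is a unit of $R$. So the class of Proposition~\ref{hodge} has order divisible by $d_k$, both on $BG$ and on $X$. Similarly, if $n=\ell^2$ is odd, then $c_2(\omega)$ is a unit and $\rho(c_2^j)$ is a unit times $2j$. Together with the upper bound below, this gives the order of $c_2^{(\ell+1)/2}$ stated in the introduction.

\section{Annihilating the Cokernel}\label{upper}

\begin{lem}\label{family}
Suppose $g_1,\dots,g_n\in\tS$ are pairwise congruent mod $\ell\tS$, and $\sigma g_i=g_{\sigma(i)}$ for all $\sigma\in W$. Then $\frac1\ell\sum g_i$ is algebraic.
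\end{lem}

\begin{proof}
The element $\frac1\ell\sum_{i\in I}g_i$ lies in $\tS^{W_I}$. Its trace is $\binom{n-1}{\ell-1}\cdot\frac1\ell\sum g_i$, and the binomial coefficient is a unit. Apply Proposition~\ref{levi}(a).
\end{proof}

\begin{prop}\label{kill}
Let $f\in S_k^W$ with $k\geq2$. Then $nf$ and $\ell k(k-1)f$ are algebraic. If $\ell$ is odd and $k\not\equiv1\pmod\ell$, then $sf$ is algebraic.
\end{prop}

\begin{proof}
Let $F$ be the rational symmetric polynomial with $\nabla F=0$ that lifts $f$. The map $x\mapsto x-c_1(x)e_i$ projects the cocharacter lattice of $\tG$ onto that of $G$. So $f_i=F(x-c_1e_i)$ is a lift of $f$ to $\tS$. Lemma~\ref{family} with $g_i=\ell f_i$ shows that $nf$ is algebraic.

Next put
\[
h_{ij}=\frac{f_i-f_j}{c_1}\in\tS,\qquad g_i=\sum_j(\ell x_i)(\ell x_j)\,\partial_jh_{ij}\in\tS.
\]
Each $\ell x_i$ is congruent to $\tau$ mod $\ell\tS$, and $h_{ij}-h_{i'j}=h_{ii'}$. Hence $g_i-g_{i'}\equiv\tau^2\nabla h_{ii'}\equiv0$, and Lemma~\ref{family} applies. Taylor's formula gives
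\[
h_{ij}\equiv(\partial_j-\partial_i)F+\tfrac12c_1(\partial_i^2-\partial_j^2)F\pmod{c_1^2},
\]
so $\partial_jh_{ij}\equiv\frac12(\partial_i-\partial_j)^2F$ mod $c_1$. The image of $\frac1\ell\sum g_i$ in $S$ is therefore
\[
\frac\ell2\sum_{i,j}x_ix_j(\partial_i-\partial_j)^2F=-\ell\sum_{i,j}x_ix_j\partial_i\partial_jF=-\ell k(k-1)f.
\]

For the last assertion, let $\partial_I=\sum_{i\in I}\partial_i$ and consider the $W_I$-equivariant operator
\[
\theta=x_I\Big(\frac{\nabla}{\ell}-\frac s\ell\,\partial_I\Big)-(k-2)
\]
on $\tS$. The derivation in parentheses kills $c_1$, so $\theta$ acts on the exact sequence
\begin{equation}\label{ses}
0\to\tS_{k-1}\xrightarrow{c_1}\tS_k\to S_k\to0.
\end{equation}
By Proposition~\ref{levi}(b),
\[
H^1(W_I,\tS_{k-1})=\bigoplus_{j\equiv1\ (\ell)}H^1(W_I,A_j)\,x_I^{k-1-j},
\]
and this group is killed by $\ell$. On it, $x_I\nabla/\ell$ acts as $k-1-j\equiv k-2$. The operator $x_I\partial_I$ acts as zero, since it sends $ax_I^e$ to $(\partial_Ia)x_I^{e+1}+\ell e\,ax_I^e$ and $\partial_I$ lowers $j$ by one. So $\theta$ kills this group, and $\theta f$ lifts to $\tS_k^{W_I}$. Thus $\Tr(\theta f)$ is algebraic.

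Modulo $c_1$ we have $\Tr(x_I\partial_IF)=\binom{n-2}{\ell-1}\sum x_i\partial_iF$. Hence
\[
\Tr(\theta f)=-\binom n\ell\Big(k\,\frac{s-1}{n-1}+k-2\Big)f.
\]
The binomial coefficient is a unit times $s$. The second factor is congruent to $2(k-1)$ mod $\ell$, so it is a unit.
\end{proof}

Theorem~\ref{high}(a) follows at once. If $\ell\nmid k$, the proposition shows that $d_k$ annihilates $Z^k$, and the previous two sections show that $z_k$ is a class of order at least $d_k$. Finally, $n$ annihilates every $Z^k$, and $d_k$ is the full $\ell$-part of $n$ for $k=s+1$. This proves Theorem~\ref{exponent}.

\section{The First $\ell^2-\ell$ Codimensions}\label{lowsec}

In this section and the next, $\ell$ is odd. We show that invariants of low degree are induced from fewer than $\ell^2$ variables. Varying the number of variables through transfers is an idea familiar from the cohomology of symmetric groups; see~\cite{NS}.

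\begin{lem}\label{width}
For $2\le j\le\ell^2-\ell$, we have $A_j^W=\Tr(A_j^{W_I})$ and $H^1(W,A_j)=0$.
\end{lem}

\begin{proof}
It suffices to show that $\Tr(A_j^{W_I})$ maps onto $(A_j/\ell)^W$. The first assertion then follows from Nakayama's lemma. The second follows because the finite $\ell$-group $H^1(W,A_j)$ then has no $\ell$-torsion.

Let $\Lambda_r=\bF_\ell[x_1,\dots,x_r]^{\fS_r}$. For an indeterminate $t$, write $\Delta g=g(x_1+t,\dots,x_r+t)-g(x)$. The polynomials killed by $\Delta$ form $A(r)/\ell$. We need two facts for $r\in\{0,\ell,\dots,\ell^2-\ell\}$.

(i) \emph{If $g\in\Lambda_r$ and $\Delta g=ct^\ell$ with $c\in\bF_\ell$, then $c=0$.} Evaluate at $x=(1,\dots,r)$ and $t=1$, where translation only permutes the coordinates mod $\ell$.

(ii) \emph{Let $\gamma\in\Lambda_r[t]$ be homogeneous of degree $j$, with $\gamma(x,t+t')=\gamma(x+t,t')+\gamma(x,t)$. Then $\gamma=\Delta u+ct^\ell$ for some $u\in\Lambda_r$ of degree $j$ and some $c\in\bF_\ell$.} For $r=0$, the polynomial $\gamma$ is additive and the claim is clear. For $r>0$, we have $\gamma=\Delta u_0$ with $u_0=\gamma(x-x_1,x_1)$. So $\sigma\mapsto\sigma u_0-u_0$ defines a class in $H^1(\fS_r,A(r)_j/\ell)$. Since $\binom r\ell$ is prime to $\ell$, this group embeds in the one described in Proposition~\ref{levi}(c), with $r$ in place of $n$. It therefore vanishes if $j\neq\ell$. If $j=\ell$, it is spanned by $\sigma\mapsto\sigma x_1^\ell-x_1^\ell$, which is nontrivial by (i). So $u_0$ becomes symmetric after subtracting some $cx_1^\ell$ and an element of $A(r)/\ell$. This proves (ii).

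The \emph{width} of a polynomial is the largest number of distinct $x_i$ in one of its monomials. Define $\Sigma_r^m\colon\Lambda_r\to\Lambda_m$ by summing over all $r$-element subsets of the $m$ variables. This map commutes with $\Delta$. It sends a monomial symmetric function of width $w$ to $\binom{m-w}{r-w}$ times the corresponding function in $m$ variables. For $r\in\{\ell,\dots,\ell^2-\ell\}$, Lucas's theorem shows that the factor for $\Sigma_r^n$ is $1$ when $r-\ell<w\le r$. It also shows that $\Sigma_{r-\ell}^r$ is an isomorphism onto the elements of width at most $r-\ell$.

Let $f\in(A_j/\ell)^W$ have width at most $r$. Choose $g\in\Lambda_r$ of degree $j$ such that $f-\Sigma_r^ng$ has width at most $r-\ell$. Since $\Delta f=0$, the polynomial $\Delta g$ has width at most $r-\ell$. So $\Delta g=\Sigma_{r-\ell}^r\gamma$ for a unique $\gamma$, and by uniqueness $\gamma$ satisfies the hypothesis of (ii). Take $u$ as in (ii) and replace $g$ by $g-\Sigma_{r-\ell}^ru$. Then $\Delta g=0$ by (i), and $f-\Sigma_r^ng$ is an element of $(A_j/\ell)^W$ of width at most $r-\ell$.

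We may start with $r=\ell^2-\ell\ge j$. By descent, $f$ is a sum of terms $\Sigma_r^ng$ with $g\in(A(r)_j/\ell)^{\fS_r}$. Each $g$ lifts to $A(r)_j^{\fS_r}$, because $H^1(\fS_r,A(r)_j)=0$ by Proposition~\ref{levi}(c). Each term is thus the reduction of a trace from $\fS_r\times\fS_{n-r}$. This subgroup meets $W_I$ in a subgroup of index $\binom r\ell$, a unit, so the trace lies in $\Tr(A_j^{W_I})$.
\end{proof}

For $j\geq1$, define a cocycle on $W$ by
\begin{equation}\label{lambda}
\lambda_j(\sigma)=\frac{\sigma\tau^j-\tau^j}{\ell j}=\sum_{i=1}^j\binom{j-1}{i-1}\frac{\ell^{i-1}}{i}\,y_{\sigma(1)}^i\tau^{j-i}\in\tS_j.
\end{equation}
We also record Euler's formula at $\xi$. For a rational symmetric polynomial $F$ of degree $k$ it reads
\begin{equation}\label{euler}
kF(\xi)=s\,\partial_2F(\xi).
\end{equation}
Here $F(\xi)$ and $\partial_2F(\xi)$ are the coefficients of $\tau^k$ and $\tau^{k-1}y_2$ in $F$. Note that $s/k\in R$ when $k<\ell^2$.

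\begin{lem}\label{envelope}
Let $2\le k\le\ell^2-\ell$. Then $\lambda_{k-1}$ generates $H^1(W,\tS_{k-1})$, and every element of $\tS_k^W$ is algebraic.
\end{lem}

\begin{proof}
The degree in $\tau$ gives a $W$-stable filtration of $\tS_j$ with graded pieces $A_j,A_{j-1},\dots,A_0$. For $j=k-1$, Lemma~\ref{width} shows that only $A_1$ has nonzero $H^1$. The sequence $0\to A_1\to R^n\to R\to0$ shows that $H^1(W,A_1)$ is generated by $\sigma\mapsto y_{\sigma(1)}$. This is the leading coefficient of $\lambda_{k-1}$, which proves the first assertion.

Let $F\in\tS_k^W$. By \eqref{euler}, $F(\xi)\in(s/k)R$. The representation $\bigwedge^\ell\bC^n$ of $\tG$ has dimension a unit times $s$, and $\xi$ acts on it with weight one. Take a sum of copies of it whose dimension $d$ is a unit times $s$. If $\ell^2\nmid s$, also arrange that $d\equiv-\ell\pmod{\ell^2}$. The $k$-th Chern class of this sum has value $\binom dk=\frac dk\binom{d-1}{k-1}$ at $\xi$, which is a unit times $s/k$ by Lucas's theorem. Subtracting a multiple of this Chern class, we may assume $F(\xi)=0$.

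If $F\neq0$, its leading term in $\tau$ is now $a\tau^{k-j}$ with $a\in A_j^W$. Here $j\ge2$, as $A_1^W=0$. By Lemma~\ref{width}, $a=\Tr(g)$ for some $g\in A_j^{W_I}$. Then $\Tr(g\,x_I^{k-j})\in\ft$ has the same leading term as $F$. We subtract it and conclude by induction on the degree in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Let $f\in S_k^W$. By \eqref{ses} and Lemma~\ref{envelope}, there are a lift $f'\in\tS_k$ and a scalar $c\in R$ with $\sigma f'-f'=-c\,c_1\lambda_{k-1}(\sigma)$ for all $\sigma$. Then
\[
F=f'+c\,\frac{c_1\tau^{k-1}}{\ell(k-1)}-c\,\tilde z_k
\]
is a rational symmetric lift of $f-cz_k$. By \eqref{expand}, it lies in $\frac{cn}{\ell^2k}\tau^k+\tS$. So $\partial_2F(\xi)\in R$, and \eqref{euler} gives $F(\xi)\in R$. Hence $cn\in\ell^2kR$ and $F\in\tS_k^W$. By Lemma~\ref{envelope}, $f-cz_k$ is algebraic.

If $\ell\mid k$ and $\ell^3\nmid n$, the condition $cn\in\ell^2kR$ forces $\ell\mid c$. Then $c\tilde z_k\in\tS^W$ by \eqref{expand}, and $f$ is algebraic. Otherwise $n\in\ell^2kR$. In that case $z_k$ comes from $BG$ by Proposition~\ref{hodge}, so $f$ does too, and $z_k$ generates $Z^k$. Both $nz_k$ and $\ell(k-1)z_k$ are algebraic, the latter because $\ell(k-1)\tilde z_k\in\tS^W$. So $d_kz_k$ is algebraic. The order of $z_k$ and the criterion in terms of $\rho$ now follow from \eqref{obstruction}, since $\rho(z_k)$ is a unit.
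\end{proof}

\section{Large Codimension}\label{highsec}

We prove Theorem~\ref{high}(b). Let $\sigma=(1\,\cdots\,\ell)(\ell+1\,\cdots\,2\ell)\cdots$, a product of $s$ disjoint cycles. Put $v=(1,2,\dots,n)$ and $e_I=\sum_{i\in I}e_i$. The permutation $\sigma$ fixes $\xi$ and $e_I$, and $\sigma v-v\in\ell(\bZ^n+\bZ\xi)$. Evaluation at $\xi+ue_I+tv$ is therefore a $\sigma$-invariant ring homomorphism $\tS\to\bF_\ell[u,t]$. It sends $\tau$ to $1$ and $y_2$ to $t$.

For $f\in S^W$ with a lift $f'\in\tS$, let $\mu(f)\in\bF_\ell[u]$ be the coefficient of $t$ in the value of $(f'-\sigma f')/c_1$. By invariance of the evaluation, $\mu(f)$ does not depend on the lift. It vanishes on algebraic classes, since these have invariant lifts. Equations \eqref{expand} and \eqref{lambda} give
\[
\mu(z_k)=1\quad(\ell\nmid k),\qquad \mu(z_2b)=b(\xi+ue_I)\quad(b\in\tS^W).
\]

For $|J|=\ell$, let $\varepsilon_J$ be the elementary symmetric function of degree $2\ell^2$ in the $\ell^2(s-1)$ differences $x_j-x_i$ with $j\in J$ and $i\notin J$. For $1\le m\le(k-2)/(2\ell^2)$, put
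\[
b_m=\sum_{|J|=\ell}\varepsilon_J^m\,x_J^{\,k-2-2\ell^2m}\in\ft.
\]
Then $z_2b_m$ is a class on $BG$ of degree $k$. When we evaluate $b_m$ at $\xi+ue_I$, the subsets $J$ not fixed by $\sigma$ cancel in groups of $\ell$. If $J\ne I$ is fixed by $\sigma$, only $\ell^2$ of the differences are nonzero, so $\varepsilon_J$ vanishes. For $J=I$, we have $x_I\mapsto1$ and
\[
\varepsilon_I\mapsto\binom{\ell^2(s-1)}{2\ell^2}u^{2\ell^2}=\binom{s-1}{2}u^{2\ell^2}=u^{2\ell^2}.
\]
So $\mu(z_2b_m)=u^{2\ell^2m}$. The classes $z_2b_m$, together with $z_k$ when $\ell\nmid k$, are therefore linearly independent in $Z^k/\ell$. This proves Theorem~\ref{high}(b).

\section{Appendix: $(GL_\ell\times GL_{n-\ell})/\mu_\ell$}

We prove Proposition~\ref{levi}, for any positive multiple $n$ of $\ell$. Chow groups have coefficients in $R$. Let $\Gamma=PGL_\ell$, with maximal torus $T_0$, and let $U=\bC^\ell$. Vistoli~\cite[\S3]{Vistoli} proved for odd $\ell$ that $CH^*(B\Gamma)\to A(\ell)^{\fS_\ell}$ is onto. This also holds for $\ell=2$, where the invariants are generated by $c_2$ of the adjoint representation. In statements about $H^1$ below, $\ell$ is odd and $E$ denotes $R$ or $\bF_\ell$. A permutation module over $E$ whose stabilizers are products of symmetric groups then has no $H^1$.

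\emph{Reduction to a Grassmannian.} Let $L=(GL_\ell\times GL_{n-\ell})/\mu_\ell$. Suppose $g\in\tS^{W_I}$ comes from $CH^*(BL)=CH^*_{\tG}(\Gr(\ell,n))$. Multiply by the top Chern class of the tangent bundle and push forward to $B\tG$. By the localization formula, the result restricts to $\Tr(g)$. The determinant of the first block gives $L\simeq\bar L\times\bG_m$, where $\bar L=(GL_\ell\times GL_{n-\ell})/\bG_m$. So for (a) it suffices to show that $CH^*(B\bar L)\to A^{W_I}$ is onto.

The injective maps form an open subset of the $\bar L$-representation $\Hom(\bC^{n-\ell},U^{\oplus M})$, and its complement has large codimension when $M$ is large. Its quotient by $GL_{n-\ell}$ is the $\Gamma$-variety $X=\Gr(n-\ell,U^{\oplus M})$. In any fixed range of degrees, and for $M$ large, the map $CH^*(B\bar L)\to A^{\fS_{n-\ell}}$ is thus identified with $CH^*_\Gamma(X)\to CH^*_{T_0}(X)$.

Let $\bG_m$ act on the $M$ summands with distinct weights. Its fixed components in $X$ are products $Y=\prod_a\Gr(i_a,U)$. Let $d_Y$ be the codimension of the Bia\l ynicki-Birula stratum of $Y$. The closures of the graphs of the projections from the strata to the $Y$ are $\Gamma$-invariant correspondences. They induce an isomorphism
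\[
\bigoplus_YCH^{*-d_Y}(Y)\to CH^*(X);
\]
see~\cite{Brosnan}. They also induce compatible maps on $\Gamma$- and $T_0$-equivariant Chow groups. The $T_0$-equivariant map commutes with $\fS_\ell$. It is an isomorphism by the graded Nakayama lemma, since both sides are free over $CH^*(BT_0)$.

\emph{Components of positive dimension.} We claim that if some $i_a$ satisfies $0<i_a<\ell$, then
\begin{equation}\label{good}
CH^*_\Gamma(Y)\to CH^*_{T_0}(Y)^{\fS_\ell}\text{ is onto},\qquad H^1(\fS_\ell,CH^*_{T_0}(Y)\otimes E)=0.
\end{equation}
These statements hold for $\bP(U)$. Indeed, $CH^*_{T_0}(\bP(U))=R[w_1,\dots,w_\ell]/(w_1\cdots w_\ell)$, where the $w_i$ are the Chern roots of the $\Gamma$-equivariant bundle $U\otimes\mathcal O(1)$. This is a permutation module on monomials, and its invariants are generated by the Chern classes of that bundle.

In general, let $Y'\to Y$ parametrize lines in the $a$-th tautological subspace. Its fibres have Euler characteristic $i_a$, a unit. So pullback to $Y'$ is split injective, the splitting being push-forward against the relative Euler class divided by $i_a$. On the other hand, $Y'\to\bP(U)$ is a fibre product of Grassmann bundles of $\Gamma$-equivariant vector bundles. The equivariant Chow groups of $Y$ are therefore, compatibly for $\Gamma$ and $T_0$, summands of sums of shifts of those of $\bP(U)$. This proves \eqref{good}.

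\emph{Isolated points.} The remaining components $Y$ are points, and for them surjectivity is Vistoli's theorem. This proves (a).

At such a point the weight spaces of the tangent space are sums of copies of $\Hom(U,U)$, so $\ell^2\mid d_Y$. At most one component has $d_Y=0$. The group $\fS_{n-\ell}$ permutes the monomials in the $y_i$, so inflation and restriction, together with \eqref{good}, give
\begin{equation}\label{H1}
H^1(W_I,A_j\otimes E)\simeq\bigoplus_{Y\text{ a point}}H^1\big(\fS_\ell,A(\ell)_{j-d_Y}\otimes E\big).
\end{equation}

It remains to compute the right side. Index the variables by $\bF_\ell$, and let $C\subset\fS_\ell$ be the group of translations. With $u_i=x_{i+1}-x_i$, we have $A(\ell)=R[u_i:i\in\bF_\ell]/(\sum u_i)$. The group $C$ permutes the monomials in the $u_i$ freely, apart from the powers of $\nu=\prod u_i$. The long exact sequence for multiplication by $\sum u_i$ shows that the Tate cohomology of $A(\ell)_j\otimes E$ vanishes for $2\le j<\ell$. It also shows that multiplication by $\nu$ is an isomorphism on Tate cohomology from degree $j$ to degree $j+\ell$, for $j\geq0$. Thus
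\[
H^1(C,A(\ell)\otimes E)=\bF_\ell[\nu]\otimes\big(H^1(C,E)\oplus H^1(C,A(\ell)_1\otimes E)\big).
\]

Let $a\in\bF_\ell^\times$ act by $x_i\mapsto x_{ai}$. It multiplies the Tate class of $\nu$ by $a$, as one sees by evaluating at $x_i=i$ mod $\ell$. It acts on $H^1(C,\bF_\ell)$ by $a^{-1}$, while $H^1(C,R)=0$. It acts trivially on $H^1(C,A(\ell)_1\otimes E)\simeq\widehat H^0(C,E)=\bF_\ell$. The cohomology of $\fS_\ell$ embeds in the $\bF_\ell^\times$-invariants. So $H^1(\fS_\ell,A(\ell)_j\otimes E)$ has order at most $\ell$, and it vanishes unless $j\equiv1$, or $E=\bF_\ell$ and $j\equiv\ell$, modulo $\ell^2-\ell$. Substituting this in \eqref{H1} proves (b) and (c).

\end{document}
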